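\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb, amsfonts, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cen}{{\rm Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Lie}{{\mathcal L}}
\DeclareMathOperator{\Nalt}{N_{alt}}
\DeclareMathOperator{\LNalt}{LN_{alt}}
\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\alg}{alg}

\title[Finite-dimensional envelopes of Lie triple systems]{Finite-dimensional
envelopes of Lie triple systems:\\ a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mostovoy and P\'erez-Izquierdo proved that, in characteristic zero, a Lie
triple system with a finite-dimensional non-associative envelope is nilpotent,
and that the envelope splits into a nilpotent ideal and a central subalgebra
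with no nonzero nilpotent elements.

A short proof of this theorem is given. The universal enveloping algebra and
the structure theory of Lie triple systems are replaced by a dimension count in
a cyclic subspace of one left multiplication operator.
\end{abstract}

\maketitle

\section{Introduction.}

The tangent space at the unit of a local smooth loop is a {\em Sabinin
algebra}. For a group this is a Lie algebra, for a Moufang loop a Malcev
algebra, and for a Bruck loop a {\em Lie triple system}, that is, a subspace of
a Lie algebra closed under the product $[[a,b],c]$. An account of this
correspondence can be found in \cite{MPS1}.

Lie algebras live inside associative algebras. Malcev algebras and Lie triple
systems live inside non-associative ones, as sets of elements that satisfy a
weak form of associativity. Write $(x,y,z)=(xy)z-x(yz)$ for the associator of
an algebra $A$, and set
\begin{align*}
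\Nalt(A)&=\{a\in A \mid (a,x,y)=-(x,a,y)=(x,y,a)\ \text{ for all } x,y\in A\},\\
\LNalt(A)&=\{a\in A \mid (a,x,y)=-(x,a,y)\ \text{ for all } x,y\in A\}.
\end{align*}
The first space is a Malcev algebra under the commutator \cite{PS}. The second
is a Lie triple system \cite{P} under
\[ [a,b,c]=a(bc)-b(ac)-c(ab)+c(ba). \]
We call a subsystem $V$ of $\LNalt(A)$ {\em commutative} if $ab=ba$ in $A$ for
all $a,b\in V$. If, moreover, $V$ generates $A$ as a unital algebra, we call
$A$ an {\em envelope} of $V$. Every Lie triple system in characteristic zero
has a universal envelope $U(V)$, which is infinite-dimensional unless $V=0$;
see \cite{P,MP}.

\medskip

Ado's Theorem provides finite-dimensional envelopes for Lie algebras.
P\'erez-Izquierdo and Shestakov extended it to Malcev algebras:

\begin{thm}[\cite{PS}]
In characteristic other than $2$ and $3$, every finite-dimensional Malcev
algebra embeds in $\Nalt(A)$ for some finite-dimensional unital algebra $A$.
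\end{thm}

Mostovoy and P\'erez-Izquierdo discovered that there is no such extension to
Lie triple systems. Their result is the subject of this note.

\begin{thm}[\cite{MP}]\label{main.thm}
Over a field $F$ of characteristic zero, let $V$ be a commutative subsystem of
$\LNalt(A)$, where $A$ is a finite-dimensional unital algebra generated, as a
unital algebra, by $V$. Then $V$ is nilpotent, and $A=Q\oplus R$ as a vector
space, where $R$ is a nilpotent ideal and $Q$ is a central subalgebra whose only
nilpotent element is $0$.
\end{thm}

Two later results complement Theorem~\ref{main.thm}. For a finite-dimensional
central simple $V$, the augmentation ideal is the only nonzero proper right
ideal of $U(V)$ \cite{P2}. In the opposite direction, Ado's Theorem does hold
for nilpotent Sabinin algebras \cite{MPS2}.

\medskip

The argument in \cite{MP} appears to be the only proof of
Theorem~\ref{main.thm} in the literature. It splits $V$ into semisimple and
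solvable parts by Lister's theory \cite{Lis}, and finds a two-dimensional
subsystem or subquotient in each case. These are excluded by two calculations
in $U(V)$, which involve the Poincar\'e--Birkhoff--Witt filtration and the
linearised precession maps of Bruck loops. The decomposition of $A$ is then
obtained with the help of ternary derivations, the results of Hopkins
\cite{Hop} on nilpotency, and an induction on $\dim V$.

None of these tools is needed below. A single dimension count, in which the
operators $x\mapsto ax$ and $x\mapsto ax+xa$ act on the same vector, shows that
$c\mapsto[c,a,a]$ is nilpotent on $V$ for each $a\in V$
(Proposition~\ref{key.prop}). The nilpotency of $R$, and with it that of $V$,
is then read off from the powers of an ideal in an associative algebra of
operators (Lemma~\ref{filtration.lem}).

Several ingredients come from earlier work. The identities (\ref{jordan.eq})
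and (\ref{triple.eq}), the Lie algebra of left multiplications, and the idea of
constructing $Q$ and $R$ from the Jordan--Chevalley decomposition are taken
from \cite{P,MP}. Lemmas~\ref{commuting.lem}--\ref{centre.lem} are versions of
facts used in \cite{MP}, and are proved here from scratch. The final
contradiction in Proposition~\ref{key.prop} comes, as in \cite{MP}, from
lowering the degree of a polynomial, and the operators $X_\pm$ in its proof are
the usual root vectors of a symmetric pair. Lemma~\ref{filtration.lem} uses the
standard Rees algebra construction; a related estimate for weights in $U(V)$
appears in \cite{MPS2}.

\medskip

Section~\ref{operators.sec} collects the properties of left multiplications
that hold in any dimension. In Section~\ref{finite.sec} we make the dimension
count and deduce Theorem~\ref{main.thm}.

Apart from elementary linear algebra, the proof uses three textbook facts about
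finite dimensions and characteristic zero; see \cite[\S4]{Hump} and, for fields
that are not algebraically closed, \cite[Chapter~VII, \S5]{Bou}.
\begin{itemize}
\item[i)] {\em Cartan's criterion}: a Lie algebra with zero Killing form is
solvable.
\item[ii)] {\em Lie's theorem}: a solvable Lie algebra of operators is upper
triangular in some basis over the algebraic closure $\overline F$.
\item[iii)] {\em The Jordan--Chevalley decomposition}: for any operator $X$
there is $p\in F[t]$ such that $S=p(X)$ is semisimple and $X-S$ is nilpotent.
The semisimple part of $\ad X$ is $\ad S$.
\end{itemize}

We use the following notation. The field $F$ has characteristic zero, and
algebras are not assumed associative. We put $L_x(y)=xy$, $T_x(y)=xy+yx$,
$a^n=L_a^n(1)$ and $L_V=\{L_a\mid a\in V\}$. For operators,
$X\circ Y=XY+YX$. The unital subalgebra generated by $V$ is
$\alg_1\langle V\rangle$. The centre $\cen(A)$ consists of the elements that
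commute and associate with all elements of $A$. For an ideal $R$, the span of
all products of $k$ elements of $R$, with any arrangement of parentheses, is
$R^k$, and $R$ is nilpotent if $R^k=0$ for some $k$. A Lie triple system is
nilpotent if all iterated triple products with sufficiently many arguments
vanish.


\section{Some properties of left multiplication operators}\label{operators.sec}

Throughout this section $A$ is a unital algebra, possibly of infinite
dimension, and $V$ is a commutative subsystem of $\LNalt(A)$. We denote by $\M$
the unital associative subalgebra of $\Endo(A)$ generated by $L_V$. Note that
$L_x$ determines $x=L_x(1)$.

The condition $a\in\LNalt(A)$ says precisely that
\begin{equation}\label{jordan.eq}
L_{T_a(x)}=L_a\circ L_x\qquad\text{for all } x\in A.
\end{equation}
Any three operators satisfy $[[X,Y],Z]=X\circ(Y\circ Z)-Y\circ(X\circ Z)$.
Hence, for $a,b,c\in\LNalt(A)$, the operator $[[L_a,L_b],L_c]$ is a left
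multiplication, and its value at $1$ shows that
\begin{equation}\label{triple.eq}
[[L_a,L_b],L_c]=L_{[a,b,c]}.
\end{equation}
The commutativity of $V$ means that
\begin{equation}\label{unit.eq}
[L_a,L_b](1)=0\qquad\text{for all } a,b\in V.
\end{equation}

\begin{lem}\label{commuting.lem}
Let $a\in V$ and $n\geq 0$. Then $L_{a^n}=L_a^n$. More generally,
$L_{a^ny}=L_a^nL_y$ whenever $L_y$ commutes with $L_a$.
\end{lem}
\begin{proof}
If $[L_a,L_y]=0$, then $ay=ya$, and (\ref{jordan.eq}) becomes $L_{ay}=L_aL_y$.
This operator again commutes with $L_a$. By iteration, the left multiplication
by $L_a^n(y)$ is $L_a^nL_y$. The case $y=1$ gives $L_{a^n}=L_a^n$, and
therefore $L_a^n(y)=a^ny$.
\end{proof}

\begin{lem}\label{powers.lem}
The algebra $\alg_1\langle V\rangle$ is spanned by the powers $a^n$ with
$a\in V$ and $n\geq 0$. In particular, $L_x\in\M$ for all
$x\in\alg_1\langle V\rangle$.
\end{lem}
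\begin{proof}
Let $W_n$ be the span of the elements $L_{a_1}\cdots L_{a_k}(1)$ with
$a_i\in V$ and $0\leq k\leq n$. By (\ref{triple.eq}) and (\ref{unit.eq}), the
operators $[L_a,L_b]$ with $a,b\in V$ preserve each $W_n$. Exchanging two
adjacent factors in $L_{a_1}\cdots L_{a_n}(1)$ therefore changes it by an
element of $W_{n-2}$. Modulo $W_{n-2}$ this element is thus equal to its
symmetrisation, which, by polarisation, is a linear combination of $n$th powers
of elements of $V$. By induction, $W=\bigcup_n W_n$ is spanned by powers. Since
$W$ is stable under every $L_{a^n}=L_a^n$, it is a subalgebra, and so
$W=\alg_1\langle V\rangle$.
\end{proof}

\begin{lem}\label{centre.lem}
Suppose that $A=\alg_1\langle V\rangle$. If $s\in A$ and $L_s$ commutes with
$L_V$, then $s\in\cen(A)$.
\end{lem}
\begin{proof}
By Lemma~\ref{commuting.lem}, the equalities $L_{xs}=L_xL_s=L_sL_x$ hold for
$x=a^n$ with $a\in V$. By Lemma~\ref{powers.lem} they hold for all $x\in A$.
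Evaluating at $1$ we get $xs=sx$, and evaluating at $y$ we get
$(x,s,y)=(s,x,y)=0$. Finally, $(xy)s=s(xy)=x(sy)=x(ys)$.
\end{proof}

Applied to the polynomial algebra $A[t]$, Lemma~\ref{powers.lem} also keeps
track of the number of factors in a product.

\begin{lem}\label{filtration.lem}
Suppose that $A=\alg_1\langle V\rangle$. Let $J$ be an ideal of $\M$, and let
$R$ be the ideal of $A$ generated by $N=\{a\in V\mid L_a\in J\}$. Then
$L_x\in J^k$ for all $x\in R^k$.
\end{lem}
\begin{proof}
The associative algebra
\[ \widetilde\M=\M\oplus Jt\oplus J^2t^2\oplus\cdots \]
acts faithfully on $A[t]$. By (\ref{triple.eq}),
\[ \widetilde V=\{v\in V[t]\mid L_v\in\widetilde\M\} \]
is a commutative subsystem of $\LNalt(A[t])$. Lemma~\ref{powers.lem} then gives
$L_u\in\widetilde\M$ for all $u$ in
$\widetilde A=\alg_1\langle\widetilde V\rangle$.

Now $\widetilde V$ contains $V$ and $Nt$. Hence $A\subseteq\widetilde A$, and
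$\{x\in A\mid xt\in\widetilde A\}$ is an ideal of $A$ containing $N$. It
follows that $Rt\subseteq\widetilde A$, and so $R^kt^k\subseteq\widetilde A$.
For $x\in R^k$ we obtain $L_xt^k\in\widetilde\M$, that is, $L_x\in J^k$.
\end{proof}


\section{Structure of finite-dimensional envelopes}\label{finite.sec}

We keep the notation of Section~\ref{operators.sec} and assume from now on that
$A$ has finite dimension $m$. The following statement is the main step.

\begin{prop}\label{key.prop}
For each $a\in V$, some power of $\ad L_a$ annihilates $L_V$.
\end{prop}
\begin{proof}
Extending the scalars, we may assume that $F$ is algebraically closed. By
(\ref{triple.eq}), the operator $(\ad L_a)^2$ preserves $L_V$. If it is not
nilpotent there, then $(\ad L_a)^2(L_b)=\alpha^2L_b$ for some nonzero $b\in V$
and some nonzero $\alpha\in F$. Put
\[ X_\pm=\tfrac12\bigl(L_b\pm\alpha^{-1}[L_a,L_b]\bigr). \]
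Then
\[ L_b=X_++X_-,\qquad [L_a,X_\pm]=\pm\alpha X_\pm,\qquad X_\pm(1)=\tfrac12\, b, \]
the last equality by (\ref{unit.eq}). If $X$ lies in the $\lambda$-eigenspace
of $\ad L_a$, then $L_a\circ X=(2L_a-\lambda)X$ lies in the same eigenspace.
Repeated use of (\ref{jordan.eq}) therefore gives, for every polynomial $f$,
\begin{equation}\label{key.eq}
L_{f(T_a)(b)}=f(2L_a-\alpha)X_++f(2L_a+\alpha)X_-.
\end{equation}

Let $d$ be the dimension of the cyclic subspace $C=F[L_a](b)$. Evaluating
(\ref{key.eq}) at $1$, we see that $f(T_a)(b)\in C$ for every $f$. The $d+1$
vectors $b,T_a(b),\dots,T_a^d(b)$ are thus linearly dependent, and we can
choose $f$ with $f(T_a)(b)=0$ and $1\leq\deg f\leq d$. The two summands in
(\ref{key.eq}) belong to different eigenspaces of $\ad L_a$, so for this $f$
both vanish. Their values at $1$ give
\[ f(2L_a-\alpha)(b)=f(2L_a+\alpha)(b)=0. \]
In characteristic zero, $g(t)=f(2t+\alpha)-f(2t-\alpha)$ is a nonzero
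polynomial of degree $\deg f-1<d$. Since $g(L_a)(b)=0$, we get $\dim C<d$, a
contradiction.
\end{proof}

\begin{cor}\label{radical.cor}
The nilpotent elements of $\M$ form an ideal $J$, and $J^m=0$.
\end{cor}
\begin{proof}
By (\ref{triple.eq}), the space $\Lie=[L_V,L_V]+L_V$ is a Lie algebra. The sum
is direct by (\ref{unit.eq}), so $\Lie$ is $\mathbb{Z}_2$-graded with odd part
$L_V$. For $a\in V$ the operator $\ad L_a$ sends $[L_V,L_V]$ into $L_V$, and so
it is nilpotent on $\Lie$ by Proposition~\ref{key.prop}. Hence the Killing form
$\kappa$ of $\Lie$ satisfies $\kappa(L_a,L_a)=0$ and, by polarisation,
$\kappa(L_V,L_V)=0$. The even and odd parts of $\Lie$ are orthogonal, so $L_V$
lies in the kernel of $\kappa$. This kernel is an ideal and $L_V$ generates
$\Lie$; thus $\kappa=0$.

By Cartan's criterion and Lie's theorem, $\Lie$ is upper triangular in some
basis of $A\otimes\overline F$, and then so is $\M$. The nilpotent elements of
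$\M$ are exactly those with zero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Central elements belong to $\LNalt(A)$ and, by (\ref{triple.eq}), a triple
product with a central argument is zero. We may therefore replace $V$ by the
commutative subsystem $V+\cen(A)$ and assume that $\cen(A)\subseteq V$.

Take $J$ as in Corollary~\ref{radical.cor}, and set
\[ Q=\{z\in\cen(A)\mid L_z\text{ is semisimple}\},\qquad
   N=\{a\in V\mid L_a\in J\}. \]
The map $z\mapsto L_z$ is an injective homomorphism on $\cen(A)$, and sums and
products of commuting semisimple operators are semisimple. So $Q$ is a unital
central subalgebra whose only nilpotent element is $0$. Let $R$ be the ideal of
$A$ generated by $N$. Since $J^m=0$, Lemma~\ref{filtration.lem} gives $R^m=0$.
In particular, $Q\cap R=0$.

Let $a\in V$, and let $p(L_a)$ be the semisimple part of $L_a$. By
Lemma~\ref{commuting.lem} it equals $L_s$, where $s=p(a)$. Being the semisimple
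part of $\ad L_a$, the operator $\ad L_s$ vanishes on the generalised null
space of $\ad L_a$. This space contains $L_V$ by Proposition~\ref{key.prop}.
Lemma~\ref{centre.lem} now shows that $s\in Q\subseteq V$. Moreover, $L_{a-s}$
is nilpotent, so $a-s\in N$. We have proved that $V=Q+N$. The unital subalgebra
$Q+R$ thus contains $V$, and hence $A=Q\oplus R$.

Finally, an iterated triple product of $k\geq 3$ elements of $V$ is unchanged
when each argument is replaced by its component in $N$, because $Q$ is central.
Such a product lies in $R^k$, and it vanishes for $k\geq m$. Therefore $V$ is
nilpotent.
\end{proof}


\end{document}
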